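\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unstable attractors and Lyapunov functions modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a connected isolated unstable attractor with no external explosions for a flow on a manifold $M$. S\'anchez-Gabites proved that the $r$ homoclinic components in its basin give rise to $r$ independent classes in $H^1(M)$ whose cup products all vanish. We give a short proof from the definitions. It rests on the observation that the classical Lyapunov function of a stable attractor, which is discontinuous here, remains continuous modulo one. The proof uses no isolating blocks, cross sections, duality or orientability, and it shows that a wedge of $r$ circles is a homotopy retract of $M$.
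\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a connected isolated attractor for a continuous flow on a space $M$, with basin of attraction $\mathcal{A}(K)$. If $K$ is unstable but has {\sl no external explosions}, then a certain number $r \geq 1$ of the components of $\mathcal{A}(K) - K$ are filled with homoclinic orbits, and this restricts the topology of $M$. Mor\'on, S\'anchez-Gabites and Sanjurjo \cite[Theorem 17]{mss} showed that $M$ cannot be $\mathbb{R}^n$. The general obstruction is the central result of S\'anchez-Gabites \cite[Theorem 17]{sg}: if $M$ is an $R$--orientable manifold, then $H^1(M;R)$ contains $r$ independent classes whose products are all zero. This is the theorem we reprove.

The proof in \cite{sg} begins with a structure theory for the basin, drawn from the stabilization of $K$, the parallelizability of dispersive flows and the special isolating blocks $N = N^{+} \cup N^{-}$ of \cite{mss}. It then proves Poincar\'e duality for the exit set of such a block, and obtains the classes by Alexander duality. Later work has shortened the algebraic part. Barge \cite[Section 3]{barge} finds independent classes, more generally for isolated non-saddle sets in locally compact ANR's, from two exact sequences in \v{C}ech cohomology; his statement does not include the products. For a global attractor in a closed manifold, Barge, S\'anchez-Gabites and Sanjurjo \cite[Theorem 3.1]{bss} explain the vanishing of products by describing $M/K$ in terms of the suspension of a section of the flow. Both arguments take the special blocks, or the sections they provide, as their starting point.

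We dispense with this preparation. Its place is taken by one compactness argument about the function
\[u(x) = \sup_{t \geq 0}\, \min\{1, d(x \cdot t,K)\},\]
which shows that $u$ can only jump between $0$ and $1$. Thus $u$ defines a map to the circle, and each homoclinic orbit goes once around.

The function $u$ is a classical tool for stable attractors; see \cite{bs}, \cite{conley} and the exposition in \cite{franks}. The idea of studying explosions through the discontinuities of an auxiliary function, in his case a final entrance time, appears in Athanassopoulos \cite{athan}. Maps onto wedges of circles are standard in the study of nonseparating hypersurfaces \cite[Section 2]{sikora}. What we add is the continuity of $u$ modulo one, which produces such a map without any hypersurface.

\subsection{A brief outline of the paper} Section 2 describes the discontinuities of $u$ (Lemma \ref{jump}) and checks that $1 \leq r < \infty$ (Lemma \ref{count}). Section 3 proves the theorem, in the stronger form of Theorem \ref{main}. These two sections make up the whole proof and use none of the results cited above. Section 4 is a supplement which determines the possible values of $r$ in a closed smooth manifold.

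\subsection{Requirements}

\subsubsection{Dynamical systems.} Throughout, $(M,d)$ is a locally compact, locally path connected metric space with a continuous flow $(x,t) \mapsto x \cdot t$. This includes the topological manifolds of \cite{sg}. The limit sets of $x$ are $\omega(x)$ and $\alpha(x)$, and $J^{+}(x)$ is the set of limits of sequences $x_k \cdot t_k$ with $x_k \to x$ and $t_k \to +\infty$.

If $K$ is compact and $\emptyset \neq \omega(x) \subseteq K$, then $d(x \cdot t,K) \to 0$ as $t \to +\infty$. Otherwise, for some small $\delta > 0$, the orbit would meet the compact set $\{y : d(y,K) = \delta\}$ at arbitrarily large times, and $\omega(x)$ would meet it too. The same holds for $\alpha(x)$ in negative time.

\subsubsection{Attractors.} Our definitions are those of \cite{sg}. A compact invariant set $K$ is {\sl isolated} if it has a compact neighbourhood $N$, called {\sl isolating}, such that every full orbit contained in $N$ lies in $K$. It is an {\sl attractor} if $\mathcal{A}(K) = \{x : \emptyset \neq \omega(x) \subseteq K\}$ is a neighbourhood of $K$. The invariant set $\mathcal{A}(K)$ is then open, since each of its orbits enters its interior. Hence the components of $\mathcal{A}(K) - K$ are open and invariant.

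The attractor is {\sl stable} if it has arbitrarily small positively invariant neighbourhoods. It has {\sl no external explosions} (or {\sl only internal explosions}) if $J^{+}(x) \subseteq K$ for all $x \in \mathcal{A}(K) - K$. A point $x \in \mathcal{A}(K) - K$ is {\sl homoclinic} if $\emptyset \neq \alpha(x) \subseteq K$, and a component of $\mathcal{A}(K) - K$ is {\sl homoclinic} if all its points are.

\subsubsection{Algebraic topology.} Cohomology is singular, with coefficients in a commutative ring $R$. We use only its homotopy invariance, the naturality of the cup product, and the fact that a wedge $W$ of $r$ circles has $H^1(W;R) = R^r$ and $H^2(W;R) = 0$.

\section{A Lyapunov function modulo one. Definition and basic properties}

Let $K$ be an isolated attractor with no external explosions. After multiplying $d$ by a large constant we may assume that
\[N = \{x \in M : d(x,K) \leq 1\}\]
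is an isolating neighbourhood contained in $\mathcal{A}(K)$. Define $g,u : M \longrightarrow [0,1]$ by
\[g(x) = \min\{1,d(x,K)\}, \qquad u(x) = \sup_{t \geq 0} g(x \cdot t).\]
The function $u$ vanishes on $K$, equals $1$ outside $N$ and does not increase along orbits. As a supremum of continuous functions it is lower semicontinuous.

The picture to keep in mind is a circle made of a fixed point $K$ and one homoclinic orbit. There $u$ equals $1$ on the outgoing side of $K$ and tends to $0$ on the incoming side. The next lemma says that no other kind of jump ever occurs.

\begin{lemma} \label{jump} Suppose that $x_k \to x$ and $u(x_k) \to c \neq u(x)$. Then $x \in K$, $c = 1$, and there exists a homoclinic point. Consequently $u$ is continuous on $M - K$, and $u \bmod 1 : M \longrightarrow \mathbb{R}/\mathbb{Z}$ is continuous everywhere.
\end{lemma}
\begin{proof} By lower semicontinuity $g(x) \leq u(x) < c \leq 1$. So $x \in N$, and we may assume that every $x_k \in N$. Since $g(x_k \cdot t) \to 0$ as $t \to +\infty$, there is a first time $t_k \geq 0$ at which the supremum $u(x_k)$ is attained. Before that time $g < 1$, so $x_k \cdot [0,t_k] \subseteq N$.

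Passing to a subsequence, let $y_k = x_k \cdot t_k$ converge to $y \in N$. As $g(y) = c > u(x)$, the point $y$ lies neither in $K$ nor on the positive semiorbit of $x$. The latter fact forces $t_k \to +\infty$. Thus $y \in J^{+}(x) - K$, and $x \in K$ because there are no external explosions.

From $y_k \cdot [-t_k,0] \subseteq N$ we get $y \cdot (-\infty,0] \subseteq N$. Hence $\alpha(y)$ is a nonempty invariant subset of $N$, so it lies in $K$ and $y$ is homoclinic. Since $y \notin K$, its orbit must leave $N$, and it can only do so in positive time. Therefore
\[1 = u(y) \leq \liminf u(y_k) \leq \lim u(x_k) = c.\]

The continuity assertions follow because $[0,1]$ is compact and $u = 0$ on $K$.
\end{proof}

The second lemma serves only to show that $r$ is a positive integer.

\begin{lemma} \label{count} $\mathcal{A}(K) - K$ has finitely many components. If $K$ is unstable, at least one of them is homoclinic.
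\end{lemma}
\begin{proof} Every orbit in $\mathcal{A}(K) - K$ has a point outside $N$ and tends to $K$, so it meets the compact set $S = \{x : d(x,K) = 1\} \subseteq \mathcal{A}(K) - K$. The components are thus disjoint open sets which cover $S$ and all meet it, so they are finite in number.

If $u$ were continuous, the sets $\{u < \delta\}$ would be arbitrarily small positively invariant neighbourhoods of $K$. So when $K$ is unstable Lemma \ref{jump} gives a homoclinic point, and it suffices to show that being homoclinic is a locally constant property on $\mathcal{A}(K) - K$.

Each $x \in \mathcal{A}(K) - K$ has a connected neighbourhood $U \subseteq \mathcal{A}(K) - K$ such that $U \cdot (-\infty,-T]$ misses $S$ for some $T$. Otherwise there would be $x_k \to x$ and $t_k \to +\infty$ with $x_k \cdot (-t_k) \to z \in S$, giving the contradiction $x \in J^{+}(z) \subseteq K$. The connected set $U \cdot (-\infty,-T]$ then lies either in $N$ or in $M - N$. In the first case all points of $U$ are homoclinic, and in the second none is.
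\end{proof}

\section{Necessary conditions on the phase space}

Part (2) of the next theorem, for an $R$--orientable manifold without boundary, is \cite[Theorem 17]{sg}.

\begin{theorem} \label{main} Let $M$ be a manifold or, more generally, a locally compact, locally path connected metric space. Let $K \subseteq M$ be a connected isolated unstable attractor with no external explosions, and let $r$ be the number of homoclinic components of $\mathcal{A}(K) - K$. Then $1 \leq r < \infty$ and:
\begin{enumerate}
	\item If $W$ is a wedge of $r$ circles, there are maps $f : M \longrightarrow W$ and $\gamma : W \longrightarrow M$ such that $f \circ \gamma$ is homotopic to the identity.
	\item For every commutative ring $R$ there are linearly independent classes $\alpha_1, \ldots, \alpha_r \in H^1(M;R)$ with $\alpha_i \smile \alpha_j = 0$ for all $1 \leq i,j \leq r$.
\end{enumerate}
\end{theorem}
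\begin{proof} Lemma \ref{count} gives $1 \leq r < \infty$. Let $C_1, \ldots, C_r$ be the homoclinic components, and let $e_j : [0,1] \longrightarrow W$ run once around the $j$th circle, starting and ending at the vertex $*$. Define
\[f(x) = \begin{cases} e_j(u(x)) & \text{if } x \in C_j, \\ * & \text{if } x \notin C_1 \cup \ldots \cup C_r. \end{cases}\]

{\it Step 1.} $f$ is continuous.
\begin{proof} Since $e_j(0) = e_j(1)$, each $e_j \circ u$ is continuous on $M$ by Lemma \ref{jump}. The frontier of $C_j$ lies in $K \cup (M - \mathcal{A}(K))$, where $u$ is $0$ or $1$. Hence $f = e_j \circ u$ on $\overline{C_j}$. So $f$ is continuous on each of the closed sets $\overline{C_1}, \ldots, \overline{C_r}$ and $M - \bigcup_j C_j$, which cover $M$.
\end{proof}

{\it Step 2.} Fix $b \in K$. For each $j$ there is a loop $\gamma_j$ at $b$ such that $f \circ \gamma_j$ is homotopic to $e_j$ with endpoints fixed.
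\begin{proof} The set $\{u \neq 1/2\}$ is open by Lemma \ref{jump}, hence so are its path components. Being connected, $K$ lies in one of them, say $V$. Note that $f$ maps $V$ into the contractible set $W_0 = W - \{e_1(1/2), \ldots, e_r(1/2)\}$.

Take $x \in C_j$. Its orbit has a point outside $N$ and tends to $K$ in both directions. So for large $T$ the points $p = x \cdot (-T)$ and $q = x \cdot T$ belong to $V$ and satisfy $u(p) = 1$ and $u(q) < 1/2$. Let $\gamma_j$ go from $b$ to $q$ within $V$, then backwards along the orbit from $q$ to $p$, and then from $p$ to $b$ within $V$.

Under $f$ the first piece becomes a path in $W_0$ from $*$ to $e_j(u(q))$, which is homotopic to $e_j|_{[0,u(q)]}$. Along the second piece $u$ varies continuously from $u(q)$ to $1$, so its image is homotopic to $e_j|_{[u(q),1]}$. The third piece becomes a loop in $W_0$, which is nullhomotopic.
\end{proof}

The loops $\gamma_j$ define a map $\gamma : W \longrightarrow M$ with $f \circ \gamma \simeq {\rm id}_W$, and this proves (1). It follows that the homomorphism of $R$--algebras $f^{*} : H^{*}(W;R) \longrightarrow H^{*}(M;R)$ is injective. Let $\alpha_1, \ldots, \alpha_r$ be the images of a basis of $H^1(W;R) = R^r$. They are independent, and their products vanish because $H^2(W;R) = 0$. This proves (2).
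\end{proof}

\section{Sufficient conditions on the phase space}

By part (1) of Theorem \ref{main}, $\pi_1(M,b)$ maps onto the free group $F_r$ of rank $r$. For closed smooth manifolds nothing more can be said. To see this we repeat, with several hypersurfaces, the construction that \cite[Theorem 25]{sg} carries out with one.

\begin{corollary} \label{sharp} Let $M$ be a closed connected smooth manifold and $r \geq 1$. Some flow on $M$ has a connected isolated unstable attractor with no external explosions and exactly $r$ homoclinic components if, and only if, $\pi_1(M)$ maps onto $F_r$.
\end{corollary}
\begin{proof} Only sufficiency remains. The largest rank of a free quotient of $\pi_1(M)$ equals the largest number of disjoint closed connected two-sided hypersurfaces in $M$ whose union has connected complement \cite[Proposition 3]{sikora}. Choose $r$ such hypersurfaces $Z_j$, with disjoint product neighbourhoods $Z_j \times [-2,2]$. The compact set $K = M - \bigcup_j Z_j \times (-1,1)$ is a retract of $M - \bigcup_j Z_j$, so it is connected.

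Let $\rho$ be a smooth function which is positive on $(-1,1)$ and zero elsewhere. Take the flow which fixes $K$ and is given on each $Z_j \times [-2,2]$ by $\dot{z} = 0$, $\dot{s} = \rho(s)$. Every orbit outside $K$ runs from some $Z_j \times \{-1\}$ to $Z_j \times \{1\}$ and crosses $Z_j$. Hence $K$ is an isolated unstable attractor whose homoclinic components are the $r$ sets $Z_j \times (-1,1)$. Finally $J^{+}(z,s) = \{(z,1)\} \subseteq K$ for $|s| < 1$.
\end{proof}

The condition in Corollary \ref{sharp} is strictly stronger than the cohomological one, as a well known manifold shows (compare \cite[Section 7]{gelbukh}).

\begin{example} Let $M$ be the circle bundle of Euler number one over the torus $\mathbb{T}^2$. By the Gysin sequence, for any $R$ the projection induces an isomorphism on $H^1$ and the zero map on $H^2$. So $H^1(M;R) = R^2$ has trivial products, and part (2) of Theorem \ref{main} allows $r = 2$. But $\pi_1(M)$ is nilpotent and cannot map onto $F_2$, so part (1) forces $r = 1$.
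\end{example}

\end{document}
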